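# The Muon Shield as a Target: NOMAD Limits on Dipole-Portal Heavy Neutral Leptons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutta, Goswami, Karthikeyan and Kelly showed that neutrino upscattering in a beam dump adds to the projected reach of the Fermilab short-baseline detectors for heavy neutral leptons (HNLs) with a transition magnetic moment. We show that the same mechanism already gives an exclusion at the CERN SPS, where the dump was a muon shield hundreds of metres long. We derive a closed-form lower bound on the number of HNL decays in NOMAD, normalize it to the measured charged-current sample, and compare it with the published single-photon search. For a conservative model of the upstream material and the published photon efficiency, the 90% CL limit on the muon-flavour dipole coupling is $(7\text{–}8)\times10^{-8}\ \mathrm{GeV}^{-1}$ for masses of 0.3–0.5 GeV. It stays below $2\times10^{-7}\ \mathrm{GeV}^{-1}$ from 0.1 to 0.8 GeV. At 0.5 GeV it is eleven times stronger than the earlier NOMAD bound. Between 0.5 and 0.8 GeV it improves on the leading laboratory limits and on the reach of the proposed short-baseline searches.

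## I. Introduction

Many explanations of neutrino mass introduce heavy neutral leptons. If such a state $N$ has a transition magnetic moment with an active neutrino, the neutrino can convert into $N$ in the Coulomb field of a nucleus, and $N$ then decays to a neutrino and a photon [1, 2]. This dipole portal has also been proposed as a source of the MiniBooNE excess [3].

The conversion can happen in any material along the beam. Dutta et al. [4] separated the contributions of the detector, the dirt and the 4.21 m iron dump of the Booster Neutrino Beam (BNB). They found that the dump matters for a nearby detector, and they projected sensitivities for SBND, MicroBooNE, MiniBooNE and ICARUS. Two things limit that reach. The dump is thin, and at $E_\nu\sim1$ GeV an HNL heavier than a few hundred MeV cannot be produced coherently without a large form-factor penalty.

The CERN West Area neutrino beam had neither limitation. Its mean energy was 24 GeV, and a long iron and earth shield stood in front of the detectors. The idea of using this shield is due to Gninenko and Krasnikov [5]. Their own bound used only 1 cm of lead in the NOMAD preshower, and they remarked that production in the dump should improve it. Gninenko [6] later applied the NOMAD single-photon search [7] to neutrinos of tens of MeV made in the shield by mixing-induced neutral currents. To our knowledge the dipole-induced calculation has not been carried out, and recent compilations still show the preshower bound [3, 8].

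We carry it out here. The calculation is analytic, and every number is a hand evaluation of the formulas given. No simulation is used.

Section II gives the model and Sec. III the experimental inputs. Section IV bounds the signal acceptance, Sec. V treats the background, and Sec. VI presents the limits. We conclude in Sec. VII. The appendices contain the flux, the derivations, the numerical sums and the comparison with other experiments.

## II. Model

We take a Dirac HNL of mass $m$ coupled to the muon neutrino, in the convention of Refs. [1, 4]:

$$
\mathcal L\supset d\,\bar\nu_{\mu L}\sigma_{\alpha\beta}F^{\alpha\beta}N+\text{h.c.}\tag{1}
$$

Energies and masses are in GeV and lengths in metres. We write $d=d_7\times10^{-7}\ \mathrm{GeV}^{-1}$.

### A. Production

For a neutrino of energy $E\gg m$, the coherent cross section on a nucleus of charge $Z$ is [2, 4, 5]

$$
\frac{d\sigma}{dq^2}=4\alpha Z^2d^2F^2(q)\,\frac{q^2-q_0^2}{q^4},\qquad q_0=\frac{m^2}{2E},\qquad q^2=q_0^2+q_T^2 .\tag{2}
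$$

The HNL carries the neutrino's energy and is deflected by $q_T/E$. For $E\ge10$ GeV and $0.1\le m\le0.8$ GeV, corrections from recoil, atomic screening and finite $m/E$ are at the percent level or below.

No form-factor model is needed. Appendix C shows that for every nucleus we use,

$$
\sigma\ge4\alpha Z^2d^2\left(\ln\frac1a-\frac52\right),\qquad a=\frac{q_0^2}{q_c^2},\qquad q_c=0.129\ \mathrm{GeV},\tag{3}
$$

counting only events with $q<q_c$. The conversion probability per unit length is therefore at least $\kappa d^2(\ln(1/a)-5/2)$, where

$$
\kappa=4\alpha\sum_j n_jZ_j^2\tag{4}
$$

and $n_j$ are the nuclear number densities. Iron of density 7.8 g/cm³ has $\kappa=0.0646\ \mathrm{GeV^2/m}$. For earth we take 2.0 g/cm³ and $\langle Z^2/A\rangle=5.0$ (silica has 5.39), which gives $\kappa=0.00684\ \mathrm{GeV^2/m}$.

### B. Decay and detection

The decay $N\to\nu\gamma$ has width $d^2m^3/4\pi$ and a branching ratio of about 99%, which we set to one. The laboratory decay length is

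$$
\lambda=0.248\ \mathrm{m}\times\frac{E}{y},\qquad y\equiv d_7^2\,m^4 .\tag{5}
$$

The decay length depends on the model only through $y$.

## III. NOMAD Experimental Details

NOMAD stood 836 m from the proton target, behind a 290 m decay pipe and the shield. Its drift-chamber target had density 0.1 g/cm³. The standard fiducial volume was a square of side $W=2.6$ m and length $L=4$ m, and it contained $1.44\times10^6$ $\nu_\mu$ charged-current (CC) interactions [7, 9]. Their measured spectrum fixes the number of incident neutrinos without a beam simulation (Appendix A).

We count four production regions:

1. the iron part of the shield (the dump);
2. the earth part of the shield (the dirt);
3. the six 0.5 m iron toroids of the CHORUS spectrometer, just upstream of NOMAD;
4. the NOMAD front calorimeter (FCAL), whose $1.75\times1.90$ m² area covers 49% of the fiducial face.

**Table I.** Material model. Distances run to the front of the fiducial volume, and $s_i$ is the distance between the centres of the layer and the detector. The strength $K_i$ is $\kappa$ times the thickness $\Delta_i$ times the covered fraction, rounded down.

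| Layer | Distance (m) | $\Delta_i$ (m) | $s_i$ (m) | $K_i$ (GeV²) |
|---|---|---|---|---|
| 1. Shield iron | 260–410 | 150 | 337 | 9.69 |
| 2. Shield earth | 60–260 | 200 | 162 | 1.36 |
| 3. CHORUS iron | 12–15 | 3.0 | 15.5 | 0.19 |
| 4. FCAL iron | 2.0–3.13 | 1.13 | 4.57 | 0.035 |

For comparison, the BNB dump has $K=0.27\ \mathrm{GeV}^2$.

The limits rest on three assumptions.

**(A1) Material.** Neutrinos reaching the fiducial volume cross at least the material in Table I, no farther away than stated. We quote the dimensions from memory of the facility descriptions [10–12] and have not checked them against drawings. Each is therefore chosen to lower the signal. In particular, we recall more than 200 m of shield iron, some of it near the hall, but count only 150 m at the far end. As a check on layer 4, Table I implies 11 FCAL interactions per drift-chamber interaction, while NOMAD reports more than 20 million against 1.7 million [9]. Section VI shows what survives when layers are removed.

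**(A2) Beam profile.** At each energy, the fluence across the fiducial face is even and non-increasing in each transverse coordinate. This allows any flat or centrally peaked beam.

**(A3) Efficiency.** Photons emitted in the fiducial volume that satisfy the energy and angle cuts are selected with at least NOMAD's published efficiency of 8.0%. We discuss this in Sec. V.

### A. Existing constraints

The preshower analysis [5] bounds $\mu=2d$ by $2.0\times10^{-8}$, $1.2\times10^{-8}$, $6.0\times10^{-9}$ and $3.8\times10^{-9}\,\mu_B$ at $m=0.1$, 0.2, 0.5 and 1 GeV. These correspond to $d_7=30$, 18, 8.9 and 5.6.

MINERvA data constrain masses of 0.063–0.486 GeV [3]. A recast of T2K ND280 data gives the leading limit for 0.390–0.743 GeV [8]. It was the first to disfavour the MiniBooNE-preferred region near $m=0.5$ GeV and $d\sim10^{-6}\ \mathrm{GeV}^{-1}$.

## IV. Signal Distributions

The NOMAD selection requires a photon with $E_\gamma\ge1.5$ GeV and $\zeta\equiv E_\gamma(1-\cos\theta_\gamma)\le0.05$ GeV, where $\theta_\gamma$ is measured from the beam axis. We bound the effect of each requirement in turn.

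*Energy.* For an HNL of longitudinal polarization $P$, the fraction $x=E_\gamma/E$ has density $1+P(2x-1)$. The probability that $x>x_0$ is $(1-x_0)(1+Px_0)\ge(1-x_0)^2$. Whatever the polarization, the energy cut therefore keeps at least a fraction

$$
h(E)=(1-1.5/E)^2 .\tag{6}
$$

*Angle.* Appendix B shows that every event with $q<q_c$ obeys

$$
\zeta\le q_0+\frac E2\left(\frac{q_c}{E}+\theta_\nu\right)^2 ,\tag{7}
$$

where $\theta_\nu\lesssim6$ mrad is the angle of the parent neutrino. For $m\le0.8$ GeV and $10\le E\le300$ GeV, the right side is below 0.039 GeV. All the events we count pass the angular cut.

*Position.* An HNL produced a distance $s$ upstream of its decay point is displaced by $sq_T/E$ and may miss the detector. Appendix B shows that, for any profile obeying (A2), this lowers the bracket in Eq. (3) by at most

$$
\frac{\beta s}{E},\qquad \beta=\frac{64}{15\pi}\,\frac{q_c}{W}<0.0675\ \mathrm{GeV/m}.\tag{8}
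$$

We ignore the compensating gain from neutrinos that would have missed the detector but scatter into it.

## V. Signal-vs-Background Separation

No background model of our own is needed. In its forward single-photon region NOMAD observed 78 events, against an expected $76.6\pm4.9\pm1.9$. It set a 90% CL limit of 18 signal events [7].

The backgrounds were calibrated on samples with two photon conversions or with extra neutral energy in the calorimeter. An isolated photon from $N\to\nu\gamma$ belongs to neither. The coherent nuclear recoil is below 1 MeV and does not fire the veto.

NOMAD's efficiency for this region is 8.0%, computed for one photon from coherent $\pi^0$ production. Let $S$ be the number of photons emitted in the fiducial volume that pass the cuts of Sec. IV. Under (A3),

$$
S<18/0.080=225\qquad(90\%\ \mathrm{CL}).\tag{9}
$$

This treatment leaves some margin. The 8.0% already includes the losses from the energy and angle cuts, which keep about 72% and 90% of NOMAD's coherent-$\pi^0$ photons, and we impose those cuts again. Our photons are also harder and more forward, so their conversion pairs should reach the trigger planes more easily. Only the collaboration can determine the exact efficiency, so we also give results for half its value.

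## VI. Model Sensitivity and Discussion

An HNL produced a distance $\ell$ before the fiducial volume decays at depth $z$ with probability density $e^{-s/\lambda}/\lambda$, where $s=\ell+z$. We multiply this by the accepted conversion probability and average over $\ell$ and $z$.

Both $e^{-s/\lambda}$ and the bracket $\ln(1/a)-5/2-\beta s/E$ decrease with $s$. By Chebyshev's integral inequality, the mean of their product is at least the product of their means. Hence

$$
S\ge d^2\int dn(E)\,h(E)\,\frac L\lambda\sum_iK_i\left[\ln\frac1a-\frac52-\frac{\beta s_i}{E}\right]T_i(\lambda),\tag{10}
$$

where $dn(E)$ counts the neutrinos crossing the fiducial volume and

$$
T_i=e^{-s_i/\lambda}\,\frac{\sinh(\Delta_i/2\lambda)}{\Delta_i/2\lambda}\,\frac{\sinh(L/2\lambda)}{L/2\lambda}.\tag{11}
$$

We have omitted neutrinos below 10 GeV, antineutrinos, incoherent scattering and all other material. Each would increase $S$.

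At fixed $y$, the mass enters the bracket only through $\ln m$. The whole $(m,d)$ plane is therefore described by two functions of one variable:

$$
\boxed{\,S\ \ge\ 1613\,\frac{y^2}{m^4}\left[V(y)+4\,U(y)\ln\frac{0.5}{m}\right]}\tag{12}
$$

The functions $U$ and $V$ are defined and tabulated in Appendix D. Combining Eqs. (9) and (12) gives Table II.

**Table II.** Excluded couplings at 90% CL, in units of $10^{-7}\ \mathrm{GeV}^{-1}$. Lower edges are interpolated from Table IV and rounded up.

| $m$ (GeV) | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 | 0.6 | 0.7 | 0.8 |
|---|---|---|---|---|---|---|---|---|
| **Excluded above** | **1.9** | **1.1** | **0.81** | **0.74** | **0.80** | **1.1** | **1.3** | **1.5** |
| Up to at least | 400 | 100 | 44 | 25 | 16 | 11 | 8.1 | 6.2 |
| Lower edge, layer 1 taken as earth | 2.7 | 1.6 | 1.2 | 1.1 | 1.1 | 1.2 | 1.3 | 1.5 |
| Lower edge, layers 1 and 2 only | 1.9 | 1.1 | 0.82 | 0.75 | 0.89 | none | none | none |
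| Lower edge, efficiency halved | 2.3 | 1.3 | 1.0 | 1.0 | 1.3 | 1.6 | 1.8 | 2.7 |
| Earlier NOMAD bound [5] | 30 | 18 | | | 8.9 | | | |
| Floor on BNB reach, Eq. (13) | | | | 0.64 | 1.0 | 1.4 | 2.0 | 2.6 |

The production regions are complementary, as Ref. [4] found for the BNB, but here the dump dominates. At the limit, the shield iron supplies about 80% of the signal for $m=0.3$ GeV and 60% for $m=0.5$ GeV. Heavier HNLs decay before leaving the shield, and the nearby iron takes over.

The limit is not very sensitive to the least certain inputs. Replacing all the shield iron by earth weakens it by at most about 50%. Halving the efficiency weakens it by less than a factor of two.

*Comparison with the short-baseline projections.* Rather than read values off the plots of Ref. [4], we bound what its setup can achieve. Appendix E uses its exposures, backgrounds, perfect efficiency and statistical criterion, with generous flux and material inputs. Coherent production in the dump, dirt and detector together then cannot give any of its four experiments sensitivity below about

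$$
d\simeq4.0\times10^{-7}\ \mathrm{GeV}^{-1}\times m^2 .\tag{13}
$$

For $0.5\le m\le0.8$ GeV, our exclusion reaches couplings smaller than this floor by a factor of 1.25–1.7. The floor is deliberately optimistic for the BNB, so the true gain is larger. Below 0.5 GeV we do not claim to surpass the projections. There the advance is that Table II comes from existing data.

*Comparison with existing limits.* We improve on Ref. [5] by a factor of about 16 at 0.1–0.2 GeV and 11 at 0.5 GeV. The argument of Appendix E also places the ND280 contour above roughly $5\times10^{-7}\,m^2\ \mathrm{GeV}^{-1}$, even for perfect efficiency. Our limit is thus stronger from about 0.4 GeV upward, across the range in which ND280 has been the leading constraint. We have not made a numerical comparison with MINERvA at lower masses.

*MiniBooNE benchmarks.* Reference [4] studies two points from Ref. [3]. At $(m,d_7)=(0.47,12.5)$, Eq. (12) gives about $6\times10^3$ photons, more than twenty times the limit. This confirms the ND280 conclusion with a different beam and the dominant decay mode. The point $(0.08,1.7)$ gives about 70 photons and is not excluded.

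## VII. Summary and Conclusions

We have derived a closed-form lower bound on the single-photon signal from dipole-portal HNLs produced upstream of NOMAD. It needs no form-factor model, no beam simulation and no assumption about the HNL polarization.

Under assumptions (A1)–(A3), published NOMAD data exclude couplings down to $7.4\times10^{-8}\ \mathrm{GeV}^{-1}$. Between 0.5 and 0.8 GeV the limit is stronger than both the previous laboratory bounds and the reach of the BNB searches proposed in Ref. [4]. Those searches are therefore most valuable at lower masses.

A collaboration analysis with the full material map would remove the main assumptions, and would probably strengthen the result. CHARM-II, suggested as a probe of this model in Ref. [3], ran behind the same shield and could be treated in the same way.

## Appendix A: Flux Construction

Table 3 of Ref. [9] lists, for each energy bin $j$, the corrected number of CC events $N_j$, the mean energy and the cross section per nucleon $\sigma_j$. The number of incident neutrinos is

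$$
n_j=\frac{N_j}{\sigma_jN_A\times40\ \mathrm{g/cm^2}} .
$$

The tabulated cross sections refer to an isoscalar nucleon. NOMAD's target was slightly proton-rich, so this slightly underestimates $n_j$. We merge the bins as in Table III.

**Table III.** Neutrino spectrum, with $w_k=10^{-16}\,n_kh(E_k)/E_k$ and $\Lambda_k=2\ln(1.032E_k)-5/2$. The latter is $\ln(1/a)-5/2$ at $m=0.5$ GeV.

| Bin (GeV) | 10–15 | 15–20 | 20–30 | 30–50 | 50–70 | 70–100 | 100–300 |
|---|---|---|---|---|---|---|---|
| CC events ($10^3$) | 165.7 | 180.1 | 283.7 | 280.3 | 139.4 | 140.8 | 165.1 |
| $n_k$ ($10^{16}$) | 7.88 | 6.17 | 6.97 | 4.55 | 1.47 | 1.035 | 0.756 |
| Mean $E_k$ | 12.5 | 17.3 | 24.3 | 37.7 | 58.6 | 83.0 | 134 |
| $w_k$ | 0.488 | 0.297 | 0.252 | 0.111 | 0.0238 | 0.0120 | 0.00552 |
| $\Lambda_k$ | 2.615 | 3.264 | 3.944 | 4.822 | 5.705 | 6.401 | 7.359 |

## Appendix B: Kinematics

*Angular bound.* Let $\theta_d$ be the angle between the photon and the HNL, and $p$ the HNL momentum. The relation $m^2=2E_\gamma(E-p\cos\theta_d)$ gives $E_\gamma(1-\cos\theta_d)=q_0(1-x)$ at leading order in $m/E$.

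The HNL makes an angle of at most $\theta=q_c/E+\theta_\nu$ with the beam axis. The quantity $\sqrt{1-\cos\theta}$ is proportional to a chord length, so it obeys the triangle inequality. Therefore

$$
\sqrt\zeta\le\sqrt{1-x}\,\sqrt{q_0}+\sqrt x\,\sqrt{E\theta^2/2}.
$$

The Cauchy–Schwarz inequality then gives Eq. (7).

*Geometric loss.* Put $t=q_T^2/q_c^2$. In units of $4\alpha Z^2d^2$, the events counted in Appendix C have the distribution

$$
d\nu=\frac{t\,(1-a-t)^2}{(t+a)^2}\,dt\,\frac{d\phi}{2\pi}\ \le\ d\bar\nu\equiv\frac{(1-t)^2}{t}\,dt\,\frac{d\phi}{2\pi},
$$

with $0<t<1-a$ on the left and $0<t<1$ on the right. It suffices to bound the loss under $\bar\nu$.

Let $\delta_X=(sq_T/E)\cos\phi$ be the displacement along one transverse axis. Let $G(Y)$ be the $\bar\nu$-measure of events with $|\delta_X|>Y$. The density of $\bar\nu$ in the $\mathbf q_T$ plane decreases with radius, so its marginal decreases with $|\delta_X|$. Thus $G$ is convex.

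A neutrino aimed at coordinate $X$ loses the measure

$$
\tfrac12\left[G(W/2-X)+G(W/2+X)\right]
$$

through the two corresponding edges. By convexity, this increases with $|X|$. Under (A2), its average over the beam is therefore at most its average over a flat beam, which is

$$
\frac1W\int_0^WG\,dY\le\frac1W\int|\delta_X|\,d\bar\nu=\frac{sq_c}{EW}\,\frac2\pi\int_0^1\frac{(1-t)^2}{\sqrt t}\,dt=\frac{32}{15\pi}\frac{sq_c}{EW}.
$$

Adding the loss along the other axis gives Eq. (8).

Assumption (A2) also implies that a centred rectangle receives at least its area fraction of the beam. This justifies the FCAL coverage factor.

## Appendix C: Cross Section Bound

For a non-negative spherical charge density, $F(q)=\langle\sin(qr)/qr\rangle$. Since $\sin z/z\ge1-z^2/6$,

$$
F(q)\ge1-q^2\langle r^2\rangle/6 .
$$

The nuclei we count have rms radii of at most 3.74 fm, the value for iron [13]. Hence $F^2\ge(1-q^2/q_c^2)^2$ for $q<q_c=0.129$ GeV.

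With $u=q^2/q_c^2$, Eq. (2) gives

$$
\frac{\sigma}{4\alpha Z^2d^2}\ge\int_a^1\frac{du}{u}\left(1-\frac au\right)(1-u)^2=\ln\frac1a-\frac52+2a\ln\frac1a+2a+\frac{a^2}2 .
$$

The last three terms are positive. Dropping them gives Eq. (3).

## Appendix D: Numerical Evaluation

We evaluate Eq. (10) at the mean energy of each bin. With $\lambda_k=0.248E_k/y$, this gives Eq. (12), where $U=\sum_iU_i$, $V=\sum_iV_i$ and

$$
U_i=K_i\sum_kw_kT_i(\lambda_k),\qquad V_i=K_i\sum_kw_k\left(\Lambda_k-\frac{\beta s_i}{E_k}\right)T_i(\lambda_k).
$$

The prefactor is $10^{16}\times10^{-14}\times4/0.248=1613$.

**Table IV.** The functions in Eq. (12) and the resulting bound on $S$ at two masses. Dashes mark negligible entries.

| $y$ | $U_1$ | $V_1$ | $U_2$ | $V_2$ | $U_3+U_4$ | $V_3+V_4$ | $S(0.5)$ | $S(0.8)$ |
|---|---|---|---|---|---|---|---|---|
| 0.0004 | 11.2 | 23.0 | 1.59 | 4.38 | 0.267 | 0.890 | – | – |
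| 0.002 | 9.84 | 20.9 | 1.50 | 4.15 | 0.266 | 0.886 | 3 | – |
| 0.005 | 7.81 | 17.4 | 1.34 | 3.77 | 0.263 | 0.878 | 14 | – |
| 0.015 | 3.83 | 10.1 | 0.946 | 2.80 | 0.255 | 0.853 | 80 | 4 |
| 0.03 | 1.54 | 5.01 | 0.595 | 1.88 | 0.243 | 0.816 | 179 | 11 |
| 0.04 | 0.925 | 3.34 | 0.452 | 1.48 | 0.235 | 0.793 | 232 | 16 |
| 0.06 | 0.394 | 1.68 | 0.278 | 0.977 | 0.221 | 0.749 | 316 | 25 |
| 0.12 | 0.0693 | 0.383 | 0.0900 | 0.369 | 0.184 | 0.634 | 515 | 42 |
| 0.25 | 0.0079 | 0.052 | 0.0182 | 0.0913 | 0.127 | 0.455 | 965 | 76 |
| 0.5 | 0.0005 | 0.003 | 0.0029 | 0.017 | 0.0697 | 0.265 | 1850 | 146 |
| 1 | – | – | 0.0003 | 0.002 | 0.0291 | 0.120 | 3150 | 263 |
| 2 | – | – | – | – | 0.00976 | 0.0434 | 4480 | 395 |
| 4 | – | – | – | – | 0.00252 | 0.0124 | 5110 | 481 |
| 8 | – | – | – | – | $4.67\times10^{-4}$ | 0.00262 | 4330 | 440 |
| 16 | – | – | – | – | $6.55\times10^{-5}$ | $4.20\times10^{-4}$ | 2770 | 299 |

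The upper entries in Table II correspond to $y=16$, where we stop the tabulation. Replacing the shield iron by earth multiplies $U_1$ and $V_1$ by 0.105.

As a worked example, Table V gives every term at the limit for $m=0.5$ GeV.

**Table V.** Contributions to $S$ for $m=0.5$ GeV and $d_7=0.80$, so that $y=0.04$. They sum to 232.

| $E_k$ | 12.5 | 17.3 | 24.3 | 37.7 | 58.6 | 83.0 | 134 | Sum |
|---|---|---|---|---|---|---|---|---|
| $\lambda_k$ (m) | 78 | 107 | 151 | 234 | 363 | 515 | 831 | |
| Shield iron | 2.3 | 10.8 | 33.7 | 45.1 | 20.2 | 15.3 | 10.6 | 138 |
| Shield earth | 7.7 | 11.2 | 18.1 | 14.6 | 4.8 | 3.1 | 1.9 | 61 |
| CHORUS | 7.9 | 6.5 | 7.0 | 3.9 | 1.0 | 0.6 | 0.3 | 27 |
| FCAL | 1.7 | 1.3 | 1.4 | 0.8 | 0.2 | 0.1 | 0.1 | 6 |

The use of mean energies is a quadrature approximation rather than a bound. Splitting the largest entry into its four published sub-bins lowers it by 2%, far less than the variations shown in Table II.

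## Appendix E: Sensitivity Comparisons

We bound the signal at a low-energy beam by letting every HNL follow its parent neutrino into the detector.

Up to its first zero, the Helm form factor used in Ref. [4] obeys $F^2\le e^{-q^2/Q^2}$ with $Q^2=3/\langle r^2\rangle$. Its tail beyond that zero is negligible here. At low energy Eq. (2) is an overestimate, because the omitted terms are negative in sum.

Setting $b=q_0^2/Q^2$, and writing $E_1$ for the exponential integral,

$$
\frac{\sigma}{4\alpha Z^2d^2}\le(1+b)E_1(b)-e^{-b}\le\frac{0.133}{b}=0.532\,\frac{Q^2E^2}{m^4}.
$$

The constant is the maximum of $b[(1+b)E_1(b)-e^{-b}]$, attained near $b=0.27$.

The decay density in the detector is the upstream production density averaged with the weight $e^{-\ell/\lambda}d\ell/\lambda$. This weight integrates to one, so the decay density cannot exceed the largest production density. The same saturation appears in terrestrial upscattering [14]. For fluence $\Phi$ and detector volume $\mathcal V$,

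$$
S\le0.532\,(\kappa Q^2)_{\rm eff}\,\Phi\mathcal V\,\langle E^2\rangle\,d^2/m^4 .\tag{E1}
$$

*BNB.* Solid silicon has $\kappa Q^2=1.35\times10^{-4}\ \mathrm{GeV^4/m}$, which exceeds the values for soil, argon and oil. Iron has $5.5\times10^{-4}\ \mathrm{GeV^4/m}$, but the dump's weight is at most $4.21/(55e)=0.028$ for any $\lambda$. Thus $(\kappa Q^2)_{\rm eff}\simeq1.5\times10^{-4}\ \mathrm{GeV^4/m}$.

For SBND we take the generous values $\Phi=2\times10^{13}\ \mathrm{cm^{-2}}$ and $\langle E^2\rangle=1\ \mathrm{GeV}^2$ [15], with $\mathcal V=80\ \mathrm{m^3}$. Then

$$
S\le1.28\times10^{15}\,d^2/m^4 .
$$

The criterion of Ref. [4], $S^2/(S+9000)>4.61$, requires $S>206$. This gives Eq. (13). The other three detectors have smaller ratios of $\Phi\mathcal V$ to required signal, so the same floor applies to them.

*ND280.* Reference [8] uses $N\to\nu e^+e^-$, with a branching ratio of about 1%, and needs three events. As a rough and generous evaluation, we take $\Phi=3.7\times10^{13}\ \mathrm{cm^{-2}}$ and $\langle E^2\rangle=2\ \mathrm{GeV^2}$ [16], $\mathcal V=5.6\ \mathrm{m^3}$, perfect efficiency and solid iron upstream. Equation (E1) then requires $d\gtrsim5\times10^{-7}\,m^2\ \mathrm{GeV}^{-1}$.

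## References

1. G. Magill, R. Plestid, M. Pospelov and Y.-D. Tsai, Phys. Rev. D **98**, 115015 (2018), arXiv:1803.03262.
2. V. Brdar, A. Greljo, J. Kopp and T. Opferkuch, JCAP **01** (2021) 039, arXiv:2007.15563.
3. N. W. Kamp et al., Phys. Rev. D **107**, 055009 (2023), arXiv:2206.07100.
4. B. Dutta, D. Goswami, A. Karthikeyan and K. J. Kelly, arXiv:2501.09840.
5. S. N. Gninenko and N. V. Krasnikov, Phys. Lett. B **450**, 165 (1999), hep-ph/9808370.
6. S. N. Gninenko, Phys. Lett. B **710**, 86 (2012), arXiv:1201.5194.
7. C. T. Kullenberg et al. (NOMAD), Phys. Lett. B **706**, 268 (2012), arXiv:1111.3713.
8. M.-S. Liu, N. W. Kamp and C. A. Argüelles, arXiv:2412.15051.
9. Q. Wu et al. (NOMAD), Phys. Lett. B **660**, 19 (2008), arXiv:0711.1183.
10. G. Acquistapace et al., CERN-ECP/95-14; P. Astier et al. (NOMAD), Nucl. Instrum. Meth. A **515**, 800 (2003).
11. J. Altegoer et al. (NOMAD), Nucl. Instrum. Meth. A **404**, 96 (1998).
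12. E. Eskut et al. (CHORUS), Nucl. Instrum. Meth. A **401**, 7 (1997).
13. I. Angeli and K. P. Marinova, At. Data Nucl. Data Tables **99**, 69 (2013).
14. R. Plestid, Phys. Rev. D **104**, 075027 (2021), arXiv:2010.04193.
15. A. A. Aguilar-Arevalo et al. (MiniBooNE), Phys. Rev. D **79**, 072002 (2009); MicroBooNE, LAr1-ND and ICARUS-WA104 Collaborations, arXiv:1503.01520.
16. K. Abe et al. (T2K), Phys. Rev. D **87**, 012001 (2013).
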